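\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{prob}{Problem}
\newtheorem*{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Conciseness in groups with three abelian factors]
{Conciseness of all words in groups with three abelian factors
and arbitrary locally finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a group $G$ has a finite normal series whose factors are
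locally finite, except for at most three that are abelian. We prove that
every word is concise in $G$. Such groups need not be residually finite,
and the soluble ones can have any derived length and any Fitting length.
We also prove that every word is concise in virtually
nilpotent-by-metabelian groups. It follows that every word is concise in
a profinite group whose Sylow subgroups are of one of these two kinds, for
instance soluble of derived length at most three. The tools are an
Artin--Rees theorem for group algebras of virtually metabelian groups, and
a Frattini argument in an ultrapower.
\end{abstract}

\maketitle

\section{\bf Introduction}

Given a word $w=w(x_1,\ldots,x_r)$ and a group $G$, we write $w\{G\}$ for
the set of values of $w$ in $G$, and $w(G)$ for the subgroup they generate.
The word is {\em concise in} $G$ if either $w\{G\}$ is infinite or $w(G)$
is finite. P.~Hall asked whether this always happens, and Ivanov \cite{Iv}
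gave a counterexample. Positive results therefore have to restrict the word
or the group.

On the side of words, Wilson \cite{Wi} proved that outer commutator words
are concise in all groups. Fern\'andez-Alcober and Pintonello showed that
this remains true after substituting disjoint non-commutator words for the
variables, first for lower central and derived words \cite{FP1} and then in
general \cite{FP2}. On the side of groups, all words are concise in the
following classes:
\begin{enumerate}
\item
Linear groups. (Merzlyakov \cite{Me}.)
\item
Groups all of whose quotients are residually finite.
(Turner-Smith \cite{TS}.)
\item
Virtually abelian-by-polycyclic groups. (A consequence of the previous
item; see de las Heras and Zozaya \cite{HZ}.)
\end{enumerate}
The central question in the subject is the following \cite{Ja,Se}.

\begin{prob}[Jaikin-Zapirain, Segal]
Is every word concise in every residually finite group?
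\end{prob}

A word with finitely many values gives rise to a law, so the problem is
about groups in proper varieties. The standard examples of residually
finite groups with a law are built from abelian and locally finite groups
by finitely many extensions. Once a third abelian factor or an infinite
locally finite factor is allowed, such groups can have quotients that are
not residually finite, and the results above no longer apply. Our main
theorem allows three abelian factors, and places no restriction on the
locally finite ones.

\begin{thmA}
Let $G$ be a group with a finite normal series in which at most three
factors are abelian and all the remaining factors are locally finite. Then
every word is concise in $G$.
\end{thmA}

For example, Theorem A applies to every section of a restricted wreath
product $T_0\wr(\Z\wr(T_1\wr(\Z\wr(T_2\wr(\Z\wr T_3)))))$, where the $T_i$
are any locally finite groups. We prove it by reducing to virtually soluble
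groups of derived length three. These are covered by our second theorem, in
which the lowest abelian factor is replaced with a nilpotent one.

\begin{thmB}
Let $G$ be a group with normal subgroups $T\le L\le M$ such that $T$ and
$G/M$ are locally finite, $L/T$ is nilpotent and $M/L$ is metabelian. Then
every word is concise in $G$.
\end{thmB}

If the exponents of the locally finite factors and the nilpotency class are
fixed, both theorems hold with bounds (Corollary \ref{bounded}). Together
with the reduction to virtually pro-$p$ groups of Acciarri and Shumyatsky
\cite{AS}, they give the following case of the Problem.

\begin{corC}
Let $G$ be a profinite group in which every Sylow subgroup satisfies the
hypothesis of Theorem A or that of Theorem B. Then every word is concise in
$G$. In particular, every word is concise in a residually finite group
whose finite quotients have Sylow subgroups of derived length at most
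three.
\end{corC}

In \cite{FP1}, the orders of word values are bounded by finding sections in
which the word is linear in one variable. For an arbitrary word we use
instead the action of endomorphisms of the free group. A counterexample to
conciseness produces an abelian section of the free group on which this
action is bounded. An Artin--Rees theorem (Theorem \ref{AR}) lets us move
that section up the derived series of a subgroup of finite index, until it
reaches a place where some endomorphism acts as a scalar greater than~$1$.
Locally finite factors are removed beforehand, by lifting them and passing
to their normalizers in an ultrapower.

We do not solve the Problem in full, and we do not reach all soluble
groups. Our proof of Theorem \ref{AR} needs the abelian normal subgroup in
it to be finitely generated over a commutative ring of operators, and this
fails one step further down the derived series. We expect the restriction
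to be unnecessary.

\begin{conj}
Theorem A holds with any finite number of abelian factors.
\end{conj}

\section{\bf Preliminaries and an Artin--Rees theorem}

If $|w\{G\}|=m$ is finite, then $w(G)'$ is finite of $m$-bounded order, by
Schur's Theorem. Hence the torsion elements of $w(G)$ form a finite
subgroup with free abelian quotient, and $w(G)$ is finite if and only if
all values of $w$ have finite order. In that case, $|w(G)|$ is bounded in
terms of $m$ and these orders. We say that $w$ is {\em exceptional} in $G$
if $w\{G\}$ is finite and contains an element of infinite order. Thus our
task is to show that there are no exceptional words.

For an abelian group $A$ we put $A_\Q=A\otimes\Q$. If $H\le A$, then $I_H$
is the ideal of $\Q A$ generated by the elements $h-1$ with $h\in H$. The
exponential series gives an isomorphism
\begin{equation}\label{log}
\Q A/I_A^N\cong \Sym(A_\Q)/\Sym^{\ge N}(A_\Q).
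\end{equation}
Abelian groups are written additively when they are regarded as modules.
Unadorned tensor products of vector spaces are over $\Q$. We refer to
\cite{Br} for the homology of groups.

\begin{lem}\label{abelian}
Let $A$ be a torsion-free abelian group.
\begin{enumerate}
\item[(i)]
If $H\le A$ and $j\ge 1$, then the map
$H_j(H,\Q A/I_A^{N+1})\to H_j(H,\Q A/I_A^N)$ is zero.
\item[(ii)]
If $H_1,\ldots,H_k\le A$, then
$I_{H_1}^k\cap\cdots\cap I_{H_k}^k\subseteq I_{H_1}\cdots I_{H_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By taking direct limits, we may assume that $H$ has a finite basis
$h_1,\ldots,h_d$. The homology is that of the Koszul complex on the
elements $h_i-1$. Under \eqref{log}, these are unit multiples of linearly
independent linear forms, and the Koszul complex of $\Sym(A_\Q)$ on such
forms is exact in positive degrees. Split a cycle with coefficients modulo
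$\Sym^{\ge N+1}$ into homogeneous components. Those with coefficients of
degree less than $N$ are boundaries, and the remaining one maps to zero.

(ii) We may assume that $A$ is finitely generated. After extending scalars
to $\mathbb{C}$, it suffices to check the inclusion in the completion at
each character $\chi$ of $A$. The substitution $a\mapsto\chi(a)\exp(a)$
identifies this completion with a power series ring, in which each
$I_{H_i}$ is the unit ideal or is generated by linear forms. Conca and
Herzog \cite[Lemma 3.2]{CH} proved that ideals $J_1,\ldots,J_d$ of a
polynomial ring that are generated by linear forms satisfy
\[
J_1\cdots J_d=\bigcap_{\emptyset\ne\sigma\subseteq\{1,\ldots,d\}}
\Big(\sum_{i\in\sigma}J_i\Big)^{|\sigma|}.
\]
The right-hand side contains $J_1^d\cap\cdots\cap J_d^d$, and this
inclusion passes to power series by flatness.
\end{proof}

The next definition is a form of the Artin--Rees property that behaves well
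in exact sequences.

\begin{defn}
Let $D$ be an abelian group. A $\Q D$-module $P$ is {\em $D$-regular} if
for every $j\ge1$ there is $s$ such that the maps
\[
\Tor_j^{\Q D}(P,\Q D/I_D^{N+s})\longrightarrow
\Tor_j^{\Q D}(P,\Q D/I_D^{N})
\]
are zero for all $N\ge 1$.
\end{defn}

Direct summands of regular modules are regular. By the long exact sequence,
so are extensions of regular modules and kernels of surjections between
regular modules.

\begin{lem}\label{injective}
Let $B$ be a torsion-free abelian normal subgroup of a group $K$, and let
$P$ be a $B$-regular right $\Q K$-module. Then
$H_2(K,P)\to H_2(K,P/PI_B^N)$ is injective for some $N$.
\end{lem}

\begin{proof}
Put $I=I_B$. Call an inverse sequence {\em null} if each term receives the
zero map from some later term. It suffices to prove, by induction on $j$,
that the sequence $H_j(K,PI^N)$ is null for every regular $P$. This is
clear for $j=0$.

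Let $j\ge1$ and write $P=E/P'$ with $E$ free, so that $P'$ is regular.
Consider the exact sequences
\[
H_j(K,EI^N)\longrightarrow H_j(K,PI^N)\longrightarrow
H_{j-1}(K,P'\cap EI^N).
\]
By Shapiro's Lemma, the first term is a direct sum of copies of
$H_j(B,I^N)\cong H_{j+1}(B,\Q B/I^N)$. These form a null sequence by Lemma
\ref{abelian}(i). Since $\Tor_1^{\Q B}(P,\Q B/I^N)=(P'\cap EI^N)/P'I^N$,
there is $s$ such that
\[
P'\cap EI^{N+s}\subseteq P'I^N\subseteq P'\cap EI^N
\]
for all $N$. Hence the last terms also form a null sequence, by the
induction hypothesis for $P'$.
\end{proof}

Our basic regular modules are induced from polycyclic sections.

\begin{lem}\label{induced}
Let $D$ be a torsion-free abelian normal subgroup of a group $\Gamma$, and
let $H\trianglelefteq\Lambda\le\Gamma$ with $\bar\Lambda=\Lambda/H$
virtually polycyclic. If $S$ is a finitely generated commutative
$\Q$-algebra and $L$ is a finitely generated right $S[\bar\Lambda]$-module,
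then $L\otimes_{\Q\Lambda}\Q\Gamma$ is $D$-regular.
\end{lem}

\begin{proof}
Put $D_1=D\cap\Lambda$ and $D_0=D\cap H$. We identify $A=D_1/D_0$ with a
finitely generated abelian normal subgroup of $\bar\Lambda$.

We first show that $L$ is $A$-regular. The Rees ring
$\bigoplus_N S[\bar\Lambda]I_A^N$ is a crossed product of a finitely
generated commutative algebra with $\bar\Lambda/A$. A crossed product of a
Noetherian ring with a virtually polycyclic group is Noetherian
\cite[Theorem 1.5.12]{MR}. Thus, for every submodule $Z$ of a finitely
generated free $S[\bar\Lambda]$-module $E$, there is $s$ such that
$Z\cap EI_A^{N+s}\subseteq ZI_A^N$ for all $N$. Now resolve $L$ by finitely
generated free $S[\bar\Lambda]$-modules. These are free over $\Q A$, so
$\Tor_j^{\Q A}(L,\Q A/I_A^N)=(Z\cap EI_A^N)/ZI_A^N$, where $Z\subseteq E$
is the $j$th syzygy. This proves the claim.

As a $D$-module, $L\otimes_{\Q\Lambda}\Q\Gamma$ is a direct sum of twists
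of $L\otimes_{\Q D_1}\Q D$ by automorphisms of $D$. Twisting does not
change the numbers $s$ in the definition of regularity, so we only need to
consider the groups $\Tor_j^{\Q D_1}(L,\Q D/I_D^N)$. They are the abutment
of a spectral sequence, natural in $N$, with
\[
E^2_{ab}=\Tor_a^{\Q A}\big(L,H_b(D_0,\Q D/I_D^N)\big).
\]
For $b\ge1$, the transition maps vanish by Lemma \ref{abelian}(i). For
$b=0$, choose a complement $U$ to $A_\Q$ in $(D/D_0)_\Q$. By \eqref{log},
\[
H_0(D_0,\Q D/I_D^N)\cong\bigoplus_{k<N}\Sym^k(U)\otimes\Q A/I_A^{N-k}.
\]
Since $L$ is $A$-regular, the transition from $N+s$ to $N$ vanishes on
$E^2_{j0}$ for some $s$ independent of $N$. The abutment in degree $j$ has
a filtration of length $j+1$, and the result follows.
\end{proof}

The following notation is fixed until the end of Section 3. Let $F$ be the
free group on $x_1,\ldots,x_r$, let $\E$ be its monoid of endomorphisms,
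and let $R$ be a fully invariant subgroup of finite index in $F$. Put
\[
K=F/R'',\qquad B=R'/R'',\qquad C=R/R'.
\]
The groups $B$ and $C$ are free abelian. The group $K/B$ is virtually
abelian and finitely presented, so $B$ is a finitely generated left
$\Z[K/B]$-module under conjugation.

Let $O$ be the ring of $F$-invariants in $\Z C$, and let $\mathfrak{i}$ be
its ideal of elements of augmentation zero. Then $O=\Z\oplus\mathfrak{i}$
is central in $\Z[K/B]$. By Noether's theorem on invariants of finite
groups, $O$ is a finitely generated ring and $\Z C$ is a finitely generated
$O$-module. Hence $B$ is a Noetherian $O$-module.

Let $\Delta$ be the $O$-module of all derivations $\delta:K\to B$ whose
restriction to $B$ is multiplication by some $\zeta\in\mathfrak{i}$. Every
$\zeta\in\mathfrak{i}$ occurs in this way. Indeed, the obstruction to
extending multiplication by $\zeta$ is $\zeta$ times the class of $K$ in
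$H^2(K/B,B)$, and a central element of a group ring acts on cohomology as
its augmentation. Each $\delta\in\Delta$ defines an endomorphism
\[
\psi_\delta:K\to K,\qquad g\mapsto\delta(g)g,
\]
which acts on $B$ as $1+\zeta$. These endomorphisms are closed under
composition. Let $\Psi$ be the submonoid of $\E$ consisting of all
endomorphisms that induce some $\psi_\delta$ on $K$.

On $B_\Q^{\otimes m}$, the map $\psi_\delta$ acts as
$(1+\zeta)^{\otimes m}$. By polarization, these elements span the algebra
$S_m$ of all symmetric tensors in $O_\Q^{\otimes m}$. This is the ring of
invariants in $\Q[C^m]$ of the wreath product of $F/R$ with the symmetric
group of degree $m$. Therefore $S_m$ is a finitely generated commutative
algebra, and $B_\Q^{\otimes m}$ is a finitely generated $S_m$-module.

Endomorphisms and derivations act on $\Gamma=K^n$ componentwise. If
$\Sigma$ is $\E$ or $\Psi$, a {\em $(\Gamma,\Sigma)$-module} is a right
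$\Q\Gamma$-module with a linear action of $\Sigma$ such that
$\psi(v\gamma)=\psi(v)\psi(\gamma)$. In a product $W\otimes\Q\Gamma$, the
monoid $\Sigma$ acts on both factors, while $\Gamma$ acts only on the
second.

\begin{defn}
A $(K^n,\Psi)$-module is {\em tame} if all its $(K^n,\Psi)$-subquotients
are $D$-regular for each of the $n$ direct factors $D=B$ of $B^n$.
\end{defn}

Subquotients and extensions of tame modules are tame. We can now prove the
main result of this section. The second step of the proof follows
Dedekind's argument for the independence of characters.

\begin{thm}\label{AR}
The module $B_\Q^{\otimes m}\otimes\Q[K^n]$ is tame for all $m,n\ge0$.
\end{thm}

\begin{proof}
Put $\Gamma=K^n$. Every $O$-submodule $H$ of $B^n$ is $\Psi$-invariant, so
\[
M(H,m)=B_\Q^{\otimes m}\otimes\Q[H\backslash\Gamma]
\]
is a $(\Gamma,\Psi)$-module, although $H$ need not be normal in $\Gamma$.
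We prove that all these modules are tame. Since $B^n$ is Noetherian over
$O$, we may assume that $M(H',m')$ is tame for all $H'>H$ and all $m'$.

\smallskip
{\em Step 1: an induced module.}
Write $H^u=u^{-1}Hu$, and define
\[
\Lambda=\{u\in\Gamma\mid H^u=H,\ \delta(u)\in H
\text{ for all }\delta\in\Delta\}.
\]
This is a subgroup in which $H$ is normal. The $O$-module
$(\Lambda\cap B^n)/H$ is annihilated by $\mathfrak{i}$, so it is a finitely
generated abelian group. Hence $\bar\Lambda=\Lambda/H$ is virtually
polycyclic.

Put $S=S_m$ and $L_0=B_\Q^{\otimes m}\otimes\Q\bar\Lambda$. This is a
Noetherian $S[\bar\Lambda]$-module. Since $\Psi$ fixes every element of
$\bar\Lambda$, it acts on $L_0$ through $S$. For a quotient $L$ of $L_0$,
write $L^\Gamma=L\otimes_{\Q\Lambda}\Q\Gamma$. Then $L_0^\Gamma=M(H,m)$,
and each $L^\Gamma$ is a $(\Gamma,\Psi)$-quotient of it. We show that
$L^\Gamma$ is tame, assuming by a second Noetherian induction that this
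holds for all proper quotients of $L$.

It suffices to prove that $P=L^\Gamma/M$ is tame for every non-zero
$(\Gamma,\Psi)$-submodule $M$. Indeed, $L^\Gamma$ is regular by Lemma
\ref{induced}, and then $M$ is regular as the kernel of a surjection
between regular modules. If $M\cap L\ne0$, then $P$ is a quotient of
$(L/(M\cap L))^\Gamma$ and we are done. So we assume that $L$ embeds
in~$P$.

\smallskip
{\em Step 2: there are $0\ne p\in L$ and $O$-submodules
$H_1,\ldots,H_k>H$ of $B^n$ such that
$(Sp)I_{H_1}\cdots I_{H_k}=0$ in $P$.}

Choose a non-zero element $\sum_{j=0}^{l}p_j\otimes u_j$ of $M$, where the
$p_j\in L$ are non-zero and the cosets $\Lambda u_j$ are distinct. After
right multiplication, we may assume that $u_0=1$. Applying $\psi_\delta$,
we get
\begin{equation}\label{relation}
\sum_{j=0}^l q_j(\delta)\chi_j(\delta)=0
\quad\text{in $P$, for all }\delta\in\Delta,
\end{equation}
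where $q_j(\delta)=\psi_\delta(p_j)u_j$ and
$\chi_j(\delta)=u_j^{-1}\delta(u_j)u_j$. The maps $\chi_j:\Delta\to B^n$
are $O$-linear and $\chi_0$ is trivial. The maps $q_j$ are polynomial of
degree at most $m$. That is, they are annihilated by any $m+1$ of the
difference operators
$(\nabla_\epsilon f)(\delta)=f(\delta+\epsilon)-f(\delta)$, with
$\epsilon\in\Delta$.

For each $j\ge1$ we define an $O$-submodule $A_j\not\le H$, and for each
$h\in A_j$ an operator on functions $\Delta\to P$.
\begin{enumerate}
\item[(a)]
Suppose that $H^{u_j}\ne H$. Put $A_j=H^{u_j}$. This is not contained in
$H$, since otherwise conjugation by the powers of $u_j^{-1}$ would give a
strictly ascending chain of $O$-submodules. To $h\in A_j$ we attach right
multiplication by $1-h$, which annihilates the $j$th term of
\eqref{relation}.
\item[(b)]
Suppose that $H^{u_j}=H$. Put $A_j=\chi_j(\Delta)$, which is not contained
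in $H$ because $u_j\notin\Lambda$. To $h=\chi_j(\epsilon)$ we attach
$\nabla_\epsilon+(1-h)$. This operator sends a function $q\chi_j$ to
$(\nabla_\epsilon q)\chi_jh$.
\end{enumerate}
All these operators commute, and any $m+1$ of the ones belonging to $A_j$
annihilate the $j$th term of \eqref{relation}. If we take $m+1$ of them for
each $j\ge1$, their product must therefore annihilate $q_0$, and with it
all iterated differences of $q_0$.

Let $V_d$ be the $\Q[B^n]$-submodule of $P$ generated by the values of all
$d$-fold differences of $q_0$, and put
$\mathfrak{a}=\prod_{j\ge1}I_{A_j}^{m+1}$. Expanding the product of
operators gives $V_d\,\mathfrak{a}\subseteq V_{d+1}$. As $V_{m+1}=0$, we
get $V_0\,\mathfrak{a}^{m+1}=0$. Now $V_0$ contains $Sp_0$ and is
annihilated by $I_H$. So the claim holds for $p=p_0$, with the submodules
$H+A_j$ suitably repeated.

\smallskip
{\em Step 3: $P$ is tame.}
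Consider the $(\Gamma,\Psi)$-submodule $P_1=(Sp)\Q\Gamma$ of $P$. The image
of $L$ in $P/P_1$ is a proper quotient of $L$, so $P/P_1$ is tame. By Step
2 and Lemma \ref{abelian}(ii), $P_1$ is a quotient of
\[
Sp\otimes\Big(\Q\Gamma\Big/\bigcap_{i}I_{H_i}^k\Q\Gamma\Big)
\ \subseteq\ \bigoplus_i Sp\otimes\big(\Q\Gamma/I_{H_i}^k\Q\Gamma\big).
\]
As a $\Psi$-module, $Sp$ is a subquotient of a finite direct sum of copies
of $B_\Q^{\otimes m}$. Also, the rule
$h_1\otimes\cdots\otimes h_j\otimes H_i\gamma\mapsto
(h_1-1)\cdots(h_j-1)\gamma$ defines a surjection of $(\Gamma,\Psi)$-modules
\[
(H_i)_\Q^{\otimes j}\otimes\Q[H_i\backslash\Gamma]\longrightarrow
I_{H_i}^j\Q\Gamma/I_{H_i}^{j+1}\Q\Gamma,
\]
and $(H_i)_\Q$ is a $\Psi$-submodule of $B_\Q^n$. Hence $P_1$ has a finite
filtration by subquotients of the modules $M(H_i,m+j)$. These are tame
because $H_i>H$, and the proof is complete.
\end{proof}

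\section{\bf Virtually nilpotent-by-metabelian groups}

This section contains the proof of Theorem B. The lower central factors of
$R''$ are controlled by the tensor powers of the left $\Q K$-module
\[
Y=(R''/R''')_\Q,
\]
and we begin by extending Theorem \ref{AR} to them.

Let $\partial_1,\ldots,\partial_r:Y\to\Q K$ be the Fox derivatives
\cite{Fo}, and let $\mathfrak{k}$ be the augmentation ideal of $\Q K$. The
$\partial_i$ are the components of the first map in the standard exact
sequence of left modules
\begin{equation}\label{magnus}
0\longrightarrow Y\longrightarrow(\Q K)^r\longrightarrow
\mathfrak{k}\longrightarrow0.
\end{equation}
Thus $H_2(K,P)=\ker(P\otimes_KY\to P^r)$ for every right module $P$.

Given $\psi\in\E$, an index $i$ and $a\in R''$, define $\psi_t\in\E$ for
$t\in\Z$ by $\psi_t(x_i)=a^t\psi(x_i)$ and $\psi_t(x_j)=\psi(x_j)$ for
$j\ne i$. Then $\psi_t$ and $\psi$ agree on $K$, and
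\begin{equation}\label{fox}
\psi_t(y)=\psi(y)+t\,\psi(\partial_iy)\,a\qquad(y\in Y).
\end{equation}
In particular, $\psi_t\in\Psi$ whenever $\psi\in\Psi$.

Put
\[
M(k,m,n)=Y^{\otimes k}\otimes B_\Q^{\otimes m}\otimes\Q[K^n].
\]
The following construction trades one factor $Y$ for one factor $K$. Let
$k\ge1$, let $\Sigma$ be $\E$ or $\Psi$, and let $Z$ be a
$(K^n,\Sigma)$-submodule of $M=M(k,m,n)$. Let $U$ be the direct sum of $k$
copies of $M(k-1,m,n)$. We define
\[
\alpha:M\to U\otimes Y,\qquad\beta:U\otimes Y\to M
\]
as follows. The $l$th component of $\alpha$ moves the $l$th factor $Y$ to
the end. The map $\beta$ moves that factor back and adds the $k$
components. Both maps are equivariant, and $\beta\alpha$ is multiplication
by $k$.

Let $J$ be the $(K^{n+1},\Sigma)$-submodule of $U\otimes\Q K$ generated by
the elements $(1\otimes\partial_i)\alpha(z)$, with $z\in Z$ and
$1\le i\le r$, and put
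\[
P=(U\otimes\Q K)/J.
\]
This is a quotient of $k$ copies of $M(k-1,m,n+1)$. In the expressions
$P\otimes_KY$ and $H_j(K,P)$, the group $K$ is the last factor of
$K^{n+1}$. Thus $P\otimes_KY=(U\otimes Y)/JY$, where $JY$ is the image of
$J\otimes_KY$. By the chain rule for Fox derivatives, $H_2(K,P)$ is a
$(K^n,\Sigma)$-submodule of $P\otimes_KY$. By the choice of $J$, the map
$\alpha$ induces an equivariant map
\[
\bar\alpha:Z\longrightarrow H_2(K,P).
\]

\begin{lem}\label{trade}
In this situation, the following hold.
\begin{enumerate}
\item[(i)]
The $\Q[K^n]$-module $\beta(JY)$ is generated by the coefficients of $t$ in
the polynomials $\psi_t(z)$, for $z\in Z$, $\psi\in\Sigma$ and all choices
of $i$ and $a$. In particular, $\beta(JY)\subseteq Z$.
\item[(ii)]
If $M(k-1,m,n+1)$ is tame, then $H_2(K,P)$ has a finite
$(K^n,\Sigma)$-filtration by subquotients of modules $M(k-1,m+j,n)$ with
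$j\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{fox}, the coefficient of $t$ in $\psi_t(z)$ is
$\beta\big(\psi((1\otimes\partial_i)\alpha(z))\,a\big)$. This gives (i).

For (ii), the module $P$ is regular for the last factor $B$. By Lemma
\ref{injective}, there is $N$ such that $H_2(K,P)$ embeds in
$(P/PI_B^N)\otimes_KY$, which is a quotient of $U\otimes(Y/I_B^NY)$. Now
\[
Y/I_B^NY=\big(R''/\gamma_{N+2}(R')R'''\big)_\Q.
\]
The lower central series of $R'$ gives this space a finite $\E$-filtration
by quotients of the modules $B_\Q^{\otimes j}$ with $2\le j\le N+1$.
\end{proof}

\begin{thm}\label{ARY}
The module $M(k,m,n)$ is tame for all $k,m,n\ge0$.
\end{thm}

\begin{proof}
We use induction on $k$, starting from Theorem \ref{AR}. Let $k\ge1$, and
fix one of the $n$ factors $D$ of $B^n$. A subquotient $Z_1/Z$ of $M$ is
the kernel of $M/Z\to M/Z_1$, so it suffices to prove that every quotient
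$M/Z$ is $D$-regular. Apply the construction above with $\Sigma=\Psi$. By
Lemma \ref{trade}(i), the maps $\alpha$ and $\beta$ exhibit $M/Z$ as a
direct summand of
\[
(U\otimes Y)/(\alpha(Z)+JY)=(P\otimes_KY)/\bar\alpha(Z).
\]
The submodule $H_2(K,P)/\bar\alpha(Z)$ is regular, by Lemma \ref{trade}(ii)
and the induction hypothesis. By \eqref{magnus}, the corresponding quotient
is the kernel of the surjection $P^r\to P\otimes_K\mathfrak{k}$. Since $P$
is regular, it remains to prove that $P\otimes_K\mathfrak{k}$ is regular.
There is an exact sequence
\[
0\longrightarrow H_1(K,P)\longrightarrow P\otimes_K\mathfrak{k}
\longrightarrow P\mathfrak{k}\longrightarrow0,
\]
and $H_1(K,P)\cong(J\cap(U\otimes\mathfrak{k}))/J\mathfrak{k}$. Both outer
terms are $(K^{n+1},\Psi)$-subquotients of $U\otimes\Q K$, so they are
regular by induction.
\end{proof}

We now describe the modules that an exceptional word produces.

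\begin{defn}
A $\Q$-vector space with a linear action of $\E$ is {\em bounded} if it is
non-zero and has a norm for which every $\E$-orbit is bounded.
\end{defn}

A non-zero submodule of a bounded module is bounded. It follows that the
class of modules without bounded subquotients is closed under extensions.
We will also use that a bounded polynomial map from $\Z$ to a normed space
is constant.

\begin{thm}\label{unbounded}
The $\E$-modules $C_\Q^{\otimes m}$ with $m\ge1$, and
$Y^{\otimes k}\otimes B_\Q^{\otimes m}$ with $k+m\ge1$, have no bounded
subquotients.
\end{thm}

\begin{proof}
We start with $C_\Q^{\otimes m}$. The index $q=|F:R|$ annihilates
$H^2(F/R,C)$, so multiplication by $q$ on $C$ extends to a derivation
$\delta:F/R'\to C$. The endomorphism $g\mapsto\delta(g)g$ lifts to $F$, and
acts on $C_\Q^{\otimes m}$ as the scalar $(1+q)^m>1$. Hence no subquotient
is bounded.

Next suppose that $X=Z/Z'$ is a bounded subquotient of
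$W=B_\Q^{\otimes m}$, with $m\ge1$. For $\delta\in\Delta$, the action of
$\psi_{t\delta}$ on $W$ is polynomial in $t$, so $\psi_\delta$ acts
trivially on $X$. Let $\mathfrak{j}$ be the augmentation ideal of
$\Q[C^m]$. The ideal $\m=\mathfrak{j}\cap S_m$ is spanned by the elements
$(1+\zeta)^{\otimes m}-1$, and so $\m Z\subseteq Z'$. By the classical
Artin--Rees Lemma, $Z\cap\m^NW\subseteq Z'$ for some $N$. Since $S_m$ is
the ring of invariants of a finite group that fixes $\mathfrak{j}$, the
only prime over $\m$ is $\mathfrak{j}$. Thus
$\mathfrak{j}^lW\subseteq\m^NW$ for some $l$. Consequently $X$ is an
$\E$-subquotient of $W/\mathfrak{j}^lW$, which is a quotient of
$(B_\Q/I_C^lB_\Q)^{\otimes m}$. But
\[
B_\Q/I_C^lB_\Q=\big(R'/\gamma_{l+2}(R)R''\big)_\Q
\]
has a finite filtration by quotients of modules $C_\Q^{\otimes j}$ with
$j\ge2$. This contradicts the previous paragraph.

Finally, we use induction on $k$. Suppose that $k\ge1$ and that $X=Z/Z'$ is
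a bounded subquotient of $M(k,m,0)$. Apply the construction above to $Z$,
with $\Sigma=\E$. The polynomials $\psi_t(z)$ are constant modulo $Z'$, so
Lemma \ref{trade}(i) gives $\beta(JY)\subseteq Z'$. Since
$\beta\alpha=k$, the kernel of $\bar\alpha$ lies in $Z'$. Hence $X$ is a
subquotient of $H_2(K,P)$. By Theorem \ref{ARY} and Lemma \ref{trade}(ii),
some $M(k-1,m+j,0)$ with $j\ge2$ has a bounded subquotient, contrary to the
induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $w\in F$ is exceptional in $G$. We may factor out $T$ and pass
to the subgroup generated by a tuple on which $w$ has infinite order. Then
$G$ has a normal subgroup $G_0$ of finite index with
$\gamma_{c+1}(G_0'')=1$ for some $c$. Let $R$ be the intersection of the
kernels of all homomorphisms $F\to G/G_0$. It is fully invariant of finite
index, and every homomorphism $F\to G$ is trivial on $\gamma_{c+1}(R'')$.

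Let $\Z^d$ be the quotient of $w(G)$ by its torsion subgroup. Each
$v\in w(F)$ defines by evaluation a function $f_v:\Hom(F,G)\to\Z^d$. This
function takes finitely many values, and $f_w\ne0$. The map $v\mapsto f_v$
is a homomorphism. It is equivariant when $\E$ acts on functions by
precomposition, and this action does not increase the supremum norm.

Consider the series
\[
R\ge R'\ge R''\ge\gamma_2(R'')\ge\cdots\ge\gamma_{c+1}(R'').
\]
For each term $F_i$, let $X_i$ be the $\Q$-span of the $f_v$ with
$v\in w(F)\cap F_i$. The first of these spaces is non-zero, because a power
of $w$ lies in $R$, and the last one is zero. Choose $i$ with $X_i\ne0$ and
$X_{i+1}=0$. Then $X_i$ is a bounded subquotient of $(F_i/F_{i+1})_\Q$. The
latter module is $C_\Q$, $B_\Q$ or a quotient of some $Y^{\otimes k}$, and
this contradicts Theorem \ref{unbounded}.
\end{proof}

\section{\bf Locally finite factors}

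In this section we deduce Theorem A from Theorem B. The letters $K$, $B$
and $S$ no longer have their earlier meaning.

The idea is simplest for a finite factor $T/V$ lying directly above a
$\Q$-vector space $V$. In that case $T$ splits over $V$ and the complements
are conjugate. By the Frattini argument, the normalizer of a complement
supplements $V$, and inside the normalizer the finite factor has moved
below the abelian one. Two difficulties arise in general. Complements of an
infinite factor are only locally conjugate, which we overcome with an
ultrapower. Also, the second abelian factor has to be made divisible
without creating new word values.

We write $G^*$ for the ultrapower of a group $G$ with respect to a fixed
non-principal ultrafilter on the natural numbers, and we regard $G$ as a
subgroup of $G^*$.

\begin{lem}\label{frattini}
Let $V\le T$ be normal subgroups of a group $E$, where $V$ is a $\Q$-vector
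space and $T/V$ is countable and locally finite. Then there are subgroups
$S\trianglelefteq N\le E^*$ such that $S$ is locally finite, $V^*N=V^*E$,
and $N/(N\cap V^*)S\cong E/T$.
\end{lem}

\begin{proof}
Finite groups have trivial cohomology in positive degrees with coefficients
in $V$. So every finite subgroup of $T/V$ lifts isomorphically to $T$,
uniquely up to conjugation by $V$. We can therefore find finite subgroups
$S_1\le S_2\le\cdots$ whose union $S$ is a complement to $V$ in $T$. Let
$N$ be the normalizer of $S$ in $V^*E$.

Given $g\in E$, choose $v_i\in V$ with $S_i^{gv_i}\le S$, and let
$v\in V^*$ be represented by the sequence $(v_i)$. If $s\in S$, then for
all large $i$ the element $s^{gv_i}$ is the unique element of $S$ in the
coset $s^gV$. Hence $S^{gv}=S$, and so $V^*N=V^*E$. Finally,
$N\cap V^*T=(N\cap V^*)S$ and $V^*E/V^*T\cong E/T$.
\end{proof}

Suppose that $w\{G\}$ is finite and contained in an abelian normal subgroup
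$A$ of $G$. For $\mathbf{g}\in G^r$ and $\mathbf{a}\in A^r$ we have
\begin{equation}\label{linear}
w(a_1g_1,\ldots,a_rg_r)
=w(\mathbf{g})+\sum_i(\partial_iw)(\mathbf{g})\,a_i.
\end{equation}
The sum is additive in $\mathbf{a}$ and takes finitely many values. Hence
the elements $(\partial_iw)(\mathbf{g})$ of $\Q[G/A]$ annihilate $A_\Q$.

\begin{lem}\label{first}
Let $w$ be exceptional in $G$, with all its values in an abelian normal
subgroup $A$, and let $T/A$ be a locally finite normal subgroup of $G/A$.
Then $w$ is exceptional in a group $G_1$ where its values lie in an abelian
normal subgroup $A_1$ such that $G_1/A_1$ embeds in $G/T$.
\end{lem}

\begin{proof}
By passing to a subgroup, we may assume that $G$ is countable. Let $E$ be
the pushout of the extension $G$ along $A\to V=A_\Q$, so that
$E/V\cong G/A$. Apply Lemma \ref{frattini} to the preimage of $T/A$ in $E$.
The elements $(\partial_iw)(\mathbf{g})$ annihilate $V$, and hence $V^*$.
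By \eqref{linear}, the value of $w$ on a tuple from $V^*E$ depends only on
the tuple modulo $V^*$. So $w\{N\}$ is the image of $w\{G\}$ in $V$. We can
take $G_1=N/S$, with $A_1$ the image of $N\cap V^*$.
\end{proof}

The next lemma adjoins roots to the second abelian factor.

\begin{lem}\label{roots}
Let $w$ be exceptional in $G$, with all its values in an abelian normal
subgroup $A$. Let $B$ be an abelian normal subgroup of $K=G/A$ that
centralizes $w\{G\}$. Then there is a group $G^+$ with normal subgroups
$A^+\le B^+$ such that:
\begin{enumerate}
\item[(i)]
$A^+$ is abelian, $B^+/A^+\cong B_\Q$ and $G^+/B^+\cong K/B$.
\item[(ii)]
The value of $w$ on a tuple from $G^+$ depends only on the tuple
modulo~$B^+$.
\item[(iii)]
The word $w$ is exceptional in $G^+$, and $w\{G^+\}\subseteq A^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K^+$ be the pushout of $K$ along $B\to B_\Q$. For a finite-dimensional
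subspace $U$ of $B_\Q$, let $\Pi_U$ be the power series ring that completes
$\Sym(U)$. The union $\Pi$ of these rings is a local ring with maximal
ideal $\m$ and residue field $\Q$, and $K/B$ acts on it. The exponential
map sends $B$ and $B_\Q$ into $1+\m$. It makes $\Pi$ a flat algebra over
both $\Q B$ and $\Q[B_\Q]$, since $\Pi$ is the direct limit of the
completed group algebras of their finitely generated subgroups. In both
cases the augmentation ideal generates $\m$. Consequently
\begin{equation}\label{same}
H_j(B,P)\cong\Tor_j^\Pi(\Q,P)\cong H_j(B_\Q,P)
\end{equation}
for every $\Pi$-module $P$.

\smallskip
{\em Step 1: the module.}
Put $V=A_\Q$ and $V_1=\Pi\otimes_{\Q B}V$. Let $K$ act on both factors of
$V_1$, and let $B_\Q$ act through $\Pi$. This makes $V_1$ a left
$K^+$-module. The span $V_0$ of the values of $w$ in $V$ is a trivial
$B$-module, so $V_0=\Pi\otimes_{\Q B}V_0$ embeds in $V_1$ by flatness.

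We claim that every $d=\sum_jc_jg_j\in\Q K$ that annihilates $V$ also
annihilates $V_1$. Fix $v\in V$ and a finitely generated subgroup $B_1$ of
$B$. Put $U=(B_1)_\Q$ and $U'=\sum_jg_jU$. The map
\[
\rho\longmapsto d(\rho\otimes v)=\sum_jc_j\,g_j(\rho)\otimes g_jv
\qquad(\rho\in\Pi_U)
\]
takes values in a finitely generated $\Pi_{U'}$-module, and is continuous
for the adic topologies. It vanishes on the image of $\Q B_1$, which is
dense. By Krull's Intersection Theorem it is zero, as claimed.

\smallskip
{\em Step 2: the group.}
Let $P$ be the $\Q$-dual of $V_1$, and let $A^+$ be the $\Q$-dual of $P$.
Both are modules over $\Pi$ and over $K^+$. The module $A^+$ contains
$V_1$, and is annihilated by $(\partial_iw)(\mathbf{g})$ for all
$\mathbf{g}\in G^r$. By \eqref{same} and the Lyndon--Hochschild--Serre
spectral sequence, $H_2(K,P)\to H_2(K^+,P)$ is an isomorphism. So is its
dual $H^2(K^+,A^+)\to H^2(K,A^+)$. Hence there is a group $G^+$ with
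$G^+/A^+\cong K^+$, and a homomorphism $G\to G^+$ that induces the maps
$A\to A^+$ and $K\to K^+$. Let $\bar G$ be its image, and let $B^+$ be the
preimage of $B_\Q$. Then (i) holds and $G^+=B^+\bar G$. The word $w$ is
exceptional in $\bar G$, and $w\{A^+\bar G\}=w\{\bar G\}\subseteq A^+$ by
\eqref{linear}.

\smallskip
{\em Step 3: the values.}
To prove (ii) and (iii), it suffices to show that
\[
z(t)=w(b_1^tg_1,\ldots,b_r^tg_r)\,w(\mathbf{g})^{-1}
\]
is trivial for all $t\ge0$, whenever $b_i\in B^+$ and $g_i\in\bar G$. We
can write $z(t)=c_1^t\cdots c_l^t$, where each $c_j$ is a conjugate of some
$b_i^{\pm1}$ and does not depend on $t$. Choose $e\ge1$ such that all
$b_i^e$ lie in $A^+\bar G$. On the multiples of $e$, the function $z$ takes
finitely many values, all in $A^+$. Its image in $B_\Q$ is linear in $t$,
so $z(t)\in A^+$ for every $t$.

Embed $B^+$ in the unrestricted wreath product of $A^+$ and $B_\Q$. This
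identifies $A^+$ with a $B_\Q$-submodule of the base group. Write
$c_j=(u_j,\lambda_j)$, and put $\mu_j=\lambda_1\cdots\lambda_j$ and
$\mu_0=1$. Then
\[
z(t)=\sum_{j=1}^l\mu_{j-1}^t\,(1+\lambda_j+\cdots+\lambda_j^{t-1})\,u_j.
\]
If $\tau$ denotes the shift $t\mapsto t+1$, the $j$th summand is
annihilated by $(\tau-\mu_{j-1})(\tau-\mu_j)$. Let $f(\tau)$ be the product
of these polynomials, regarded as an element of $\Pi[\tau]$. It is monic,
it is congruent to $(\tau-1)^{2l}$ modulo $\m$, and it annihilates $z$ and
all constant sequences in $A^+$.

Choose distinct multiples $t_1,\ldots,t_{2l}\ge0$ of $e$ at which $z$ takes
the same value $z_0$. The powers $\tau^{t_1},\ldots,\tau^{t_{2l}}$ form a
basis of $\Q[\tau]/(\tau-1)^{2l}$, by the Vandermonde determinant. Since
$\Pi$ is local, they also form a basis of $\Pi[\tau]/(f)$. Hence every
$z(t)-z_0$ is a $\Pi$-linear combination of the elements $z(t_i)-z_0=0$.
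Thus $z$ is constant, and $z(0)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the theorem is false. Choose a group $G$ with an exceptional
word $w$ and a series of the stated kind with as few abelian factors as
possible. After factoring out the lowest locally finite term and inserting
trivial factors, the series has the form
\[
1\le A\le T_1\le B_1\le T_2\le C_1\le G,
\]
where $A$, $B_1/T_1$ and $C_1/T_2$ are abelian, the other factors are
locally finite, and $G/A$ has no exceptional words. Replacing $w$ with a
power, we may assume that $w\{G\}\subseteq A$. By Lemma \ref{first}, we may
also assume that $T_1=A$, and then that $G$ is countable. Finally, replace
$B_1$ with the centralizer of $w\{G\}$ in $B_1$. This subgroup is normal in
$G$ and of finite index in $B_1$, so $T_2/B_1$ remains locally finite.

Apply Lemma \ref{roots} with $B=B_1/A$. Next apply Lemma \ref{frattini} to
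$E=G^+/A^+$, with $V=B^+/A^+$ and with $T/V$ corresponding to $T_2/B_1$.
Let $\tilde S$ and $\tilde N$ be the preimages of $S$ and $N$ in $(G^+)^*$.
Then $(B^+)^*\tilde N=(B^+)^*G^+$. Property (ii) of Lemma \ref{roots}
passes to the ultrapower, so $w\{\tilde N\}=w\{G^+\}$.

Thus $w$ is exceptional in $\tilde N$, and its values lie in the abelian
normal subgroup $(A^+)^*$. The factor $\tilde S/(A^+)^*$ is locally finite,
and $\tilde N/\tilde S$ has an abelian normal subgroup with quotient
$G/T_2$. A second application of Lemma \ref{first} gives a group in which
$w$ is exceptional, and which has a normal subgroup of derived length at
most three with locally finite quotient. This contradicts Theorem B.
\end{proof}

Let $\mathfrak{A}$ and $\mathfrak{N}_c$ be the varieties of abelian groups
and of nilpotent groups of class at most $c$. By the solution of the
restricted Burnside problem \cite{Ze}, the locally finite groups of
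exponent dividing $e$ form a variety $\mathfrak{L}_e$. The ultraproduct
argument of Fern\'andez-Alcober and Morigi \cite{FM} now yields bounds.

\begin{cor}\label{bounded}
Let $G$ belong to
$\mathfrak{L}_e\mathfrak{A}\mathfrak{L}_e\mathfrak{A}
\mathfrak{L}_e\mathfrak{A}\mathfrak{L}_e$ or to
$\mathfrak{L}_e\mathfrak{N}_c\mathfrak{A}^2\mathfrak{L}_e$. If a word $w$
takes at most $m$ values in $G$, then $|w(G)|$ is bounded in terms of $w$,
$m$, $c$ and $e$.
\end{cor}

\begin{proof}
Otherwise one of the two varieties contains groups $G_i$ with
$|w\{G_i\}|\le m$ and with a value of $w$ of order greater than $i$. A
non-principal ultraproduct of the $G_i$ lies in the same variety, and $w$
is exceptional in it. This contradicts Theorem A or Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary C]
The hypotheses of Theorems A and B pass to subgroups. They also pass to
finite extensions, as one sees by intersecting the finitely many conjugates
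of the given series.

We now follow the reduction in \cite{AS}. Suppose that $w\{G\}$ is finite.
By continuity, there is an open normal subgroup $N$ such that the value of
$w$ depends only on its arguments modulo $N$. Choose a closed subgroup $H$
minimal subject to $HN=G$. Then $w\{H\}=w\{G\}$. The subgroup $D=H\cap N$
lies in the Frattini subgroup of $H$, so it is pronilpotent. If a prime $p$
does not divide $|H:D|$, then the Sylow $p$-subgroup $D_p$ of $D$ has a
complement in $H$ by the Schur--Zassenhaus Theorem, and $D_p=1$ by
minimality. Hence $H$ embeds in the product of the groups $H/O_{p'}(D)$,
where $p$ runs over the prime divisors of $|H:D|$. Each of them is a finite
extension of the corresponding $D_p$, so it has no exceptional words.
Therefore all values of $w$ have finite order, and $w(G)$ is finite.

The last assertion follows by passing to the profinite completion, in which
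a word with finitely many values takes no new ones.
\end{proof}

\end{document}
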